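# Exact resonance threshold and bounded response of a time-periodically driven photon condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the response of a photon Bose–Einstein condensate to weak periodic pumping without assuming that its number fluctuations are small. For a slow molecular bath and a large photon number, the stochastic dynamics depend only on the quality factor $Q$ of the rate equations. In this limit we prove an exact frequency-resolved fluctuation–dissipation relation. We show that a resonance peak exists if and only if $Q^2>1/3$, whereas the rate equations require $Q^2>1/2$. We also show that one constant bounds the response for all frequencies and all $Q$, whereas the rate equations predict a peak of height at least $Q$.

*Introduction.—* Periodic driving reveals the collective modes of a many-body system. These modes are usually described as damped oscillators, which presupposes small fluctuations around the steady state. Photon condensates in dye-filled microcavities [1] need not meet this condition, because their number fluctuations can be as large as the mean [2].

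Erglis *et al.* [3] measured the response of such a condensate to a modulated pump and explained the emerging resonance with linearized rate equations. Linearization also underlies the regression relation of Sazhin *et al.* [4] and the recent analysis of critical response in semiconductor condensates by Schofield *et al.* [5]. A static fluctuation–dissipation relation has been verified [6], and Ref. [3] proposes testing a frequency-dependent one. In laser physics, a slow inversion is known to produce Toda oscillations [7] and large intensity noise [8–10]. The broadening of spectra by fluctuations of an anharmonic oscillator is also well established [11].

In this Letter, we treat the drive to first order and the fluctuations to all orders. To our knowledge, this gives the first exact onset condition for the resonance and the first bound on its height that is uniform in $Q$. Proofs are given in the Supplementary Information (SI).

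*Theoretical model.—* We use the five processes of Ref. [3] as random jumps of the photon number $n$ and the excited molecule number $M_e$. Emission, absorption, cavity loss, molecular decay and pumping occur at the rates

$$B_{\rm em}M_e(n+1),\quad B_{\rm abs}(M-M_e)n,\quad \kappa n,\quad \Gamma_\downarrow M_e,\quad [\Gamma_\uparrow+\delta R(t)](M-M_e).$$

Define $B=B_{\rm em}+B_{\rm abs}$, $M_{\rm th}=(B_{\rm abs}M+\kappa)/B$ and $D=B_{\rm em}M_{\rm th}$. The pump sets the photon number scale through $\kappa\bar n=\Gamma_\uparrow(M-M_{\rm th})-\Gamma_\downarrow M_{\rm th}$. We measure time $\tau$ in units of $\bar n/D$ and introduce

$$Q^2=\frac{B\kappa\bar n^3}{D^2},\qquad \gamma=\frac{(\Gamma_\uparrow+\Gamma_\downarrow)\bar n}{D},\qquad \sigma=\frac{B\bar n^2}{D}. \tag{1}$$

For large $\bar n$, the oscillator of Ref. [3] has $\Omega_0^2\simeq Q^2+\gamma$ and damping $1+\gamma+\sigma$. We consider the slow-bath limit $\gamma,\sigma,1/\bar n\to0$ at fixed $Q$. The rate equations then give the normalized response

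$$\chi_{\rm RE}(i\Omega)=\frac{Q^2}{Q^2-\Omega^2+i\Omega}. \tag{2}$$

It has a peak for $Q^2>1/2$, and $|\chi_{\rm RE}(iQ)|=Q$.

The noise survives this limit. With $x=n/\bar n$ and $Q\eta-1=B\bar n(M_e-M_{\rm th})/D$, the jump process becomes the Itô diffusion

$$dx=(1-x+Q\eta x)\,d\tau+\sqrt{2x}\,d\mathcal W,\qquad d\eta=Q\,[1-x+a(\tau)]\,d\tau. \tag{3}$$

Here $\mathcal W$ is a Wiener process and $a=\delta R\,(M-M_{\rm th})/\kappa\bar n$ is the drive. All results below are exact statements about Eq. (3).

At $a=0$ the generator is $L=-N+QA$, with

$$N=-x\partial_x^2-(1-x)\partial_x,\qquad A=\eta x\partial_x-\xi\partial_\eta,\qquad \xi=x-1.$$

With respect to the density

$$\rho(x,\eta)=(2\pi)^{-1/2}e^{-x-\eta^2/2}, \tag{4}$$

$N$ is symmetric and $A$ is antisymmetric, so $\rho$ is stationary. This is the structure of the adaptive Langevin thermostat [12]. The photon statistics are thermal for every $Q$. Hence the product of photon and molecule fluctuations, dropped in Ref. [3], stays important however weak the drive is.

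*Fluctuations and response.—* Let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2(\rho)$. A pump pulse of area $a_0$ shifts $\eta$ by $Qa_0$, which multiplies $\rho$ by $1+Qa_0\eta$ to first order. As in Agarwal's formula [13], the impulse response of $\langle x\rangle$ is therefore $r(\tau)=Q\langle\eta,e^{\tau L}\xi\rangle$. Its Laplace transform $\chi(s)$ gives the response to a drive $e^{i\Omega\tau}$ at $s=i\Omega$.

Since $L^*\eta=Q\xi$ and $r(0)=0$, we obtain

$$r'(\tau)=Q^2[g^{(2)}(\tau)-1],\qquad \chi(s)=\frac{Q^2\hat c(s)}{s}, \tag{5}$$

where $\hat c$ is the Laplace transform of $g^{(2)}-1=\langle\xi,e^{\tau L}\xi\rangle$. The proportionality found by linearization in Ref. [4] is thus exact. In laboratory units, the two-sided spectrum of the photon number fluctuations and the absorptive response $\chi''=-{\rm Im}\,\chi(i\Omega)$ obey

$$S_n(\Omega)=\frac{2\bar n\,\Omega}{B\kappa}\,\chi''(\Omega). \tag{6}$$

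This relation holds although the steady state violates detailed balance.

*Emergence of the resonance.—* The spectrum itself differs from Eq. (2). A projection of Mori type [14] gives

$$\chi(s)=\frac{Q^2}{Q^2+s+s^2+Q^2s/Z(s)},\qquad Z(s)=s+1+\frac{2Q^2}{s}+\Sigma(s). \tag{7}$$

The function $\Sigma$, defined in the SI, is analytic for ${\rm Re}\,s\ge0$ and has nonnegative real part there.

The pole of $Z$ fixes the low-frequency behavior independently of $\Sigma$. The denominator of $\chi$ is $Q^2+s+\frac32s^2+O(s^3)$, so fluctuations raise the inertia of the oscillator from $1$ to $3/2$. Consequently

$$|\chi(i\Omega)|^2=1+\frac{3Q^2-1}{Q^4}\,\Omega^2+O(\Omega^4).$$

For $Q^2\le1/3$ we prove that $|\chi(i\Omega)|<1$ at every $\Omega\neq0$. Together, these facts give

$$\sup_\Omega|\chi(i\Omega)|>\chi(0)\quad\Longleftrightarrow\quad Q^2>\tfrac13 . \tag{8}$$

At fixed photon number, the peak appears at exactly two thirds of the cavity loss predicted by Eq. (2).

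*Saturation of the resonance.—* At large $Q$ the rate equations fail by an unbounded factor. We prove that there is a finite constant $K$ such that

$$|\chi(i\Omega)|\le K\qquad\text{for all }Q>0\text{ and all real }\Omega. \tag{9}$$

The mechanism is anharmonicity. With $u=\ln x$, the operator $A$ generates the Toda motion $\dot u=\eta$, $\dot\eta=-\xi$ in the time $t=Q\tau$. This motion conserves $E=\eta^2/2+e^u-1-u$, and its period $T(E)$ increases from $2\pi$. The steady state populates energies of order one at every $Q$, so the relative spread of frequencies never shrinks.

As $Q\to\infty$, $\chi''(Q\omega)$ converges weakly on $\omega>0$ to the parameter-free line shape

$$\chi''_\infty(\omega)=\frac{\sqrt{\pi/2}}{e}\sum_{k>\omega}\frac{e^{-E_k}}{T'(E_k)}\left|\oint_{E_k}\eta\,e^{-i\omega t}dt\right|^2,\qquad \omega T(E_k)=2\pi k, \tag{10}$$

where $k$ runs over integers. The fundamental band lies entirely below $\Omega_0$, and overtone bands appear below its multiples. Expanding the $k=1$ prefactor to lowest order in $E$ gives $17.4\,Ee^{-E}$ with $E\simeq12(1-\omega)$. This suggests a peak height near 6, which is an estimate and not a bound.

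*Conclusion.—* Number fluctuations preserve the link between noise and response, lower the threshold of the resonance, and prevent the resonance from becoming sharp.

These results concern the slow-bath limit, and we have not bounded the corrections at finite $\gamma$ and $\sigma$. For the parameters of Ref. [3], $Q^2=1/3$ corresponds to $\bar n\approx2000$, $\sigma\approx0.05$ and $\gamma\approx0.24$. Molecular decay must therefore be reduced for a quantitative test of Eq. (8). At $\bar n=9000$ both parameters are near one, so the oscillator spectrum measured there does not conflict with Eq. (9). Since $\gamma\sigma\simeq Q^2\Gamma_\downarrow/\kappa$, observing saturation requires $\kappa/\Gamma_\downarrow\gg Q^2$. Lasers with slow inversion [10] are natural candidates.

## Supplementary Information

### Diffusion limit of the master equation

We keep $B_{\rm abs}/B_{\rm em}$ fixed and assume fast thermalization, $\kappa\ll D$. Put $y=Q\eta-1$ and consider bounded $x$, $y$ and $a$.

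The mean rate of change of $n$ is $B_{\rm em}M_e+B(M_e-M_{\rm th})n$. Per unit $\tau$, the variable $x$ therefore has drift $1+xy+O(1/\bar n)$ and variance $2x+O(1/\bar n)$.

The combination $y+\sigma x=(B\bar n/D)(M_e+n-M_{\rm th})$ is unchanged by emission and absorption. The other three processes give it the drift $Q^2(1-x+a)-\gamma y+O(1/\bar n)$ and a variance $O(\gamma\sigma+\sigma/\bar n)$.

All jumps are $O(1/\bar n)$. On smooth compactly supported functions, the generator thus converges to that of Eq. (3).

### Generator and resolvent estimate

Write $\|f\|_1^2=\langle x|\partial_xf|^2\rangle$ and $V=x+\eta^2/2$. Then $AV=\eta$ and $LV=Q\eta-\xi\le C(1+V)$, so the process does not explode. The reflection $\eta\to-\eta$ exchanges $L$ and $L^*$.

Smooth compactly supported functions form a core, by a standard cutoff argument [15]. With $x=|\psi|^2$, $\psi\in\mathbb R^2$, the operator satisfies Hörmander's condition, so any $f\in L^2(\rho)$ solving $(1-L^*)f=0$ weakly is smooth. Testing with $\zeta_R^2f$, where $\zeta_R$ is a smooth cutoff in $V/R$, gives $\|\zeta_Rf\|^2\le CR^{-1/2}\|f\|^2$. Hence $f=0$.

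The same cutoff shows that polynomials lie in the domain of $L$. On the whole domain,

$${\rm Re}\langle f,-Lf\rangle=\|f\|_1^2. \tag{S1}$$

Let $e_{l,j}$ be the orthonormal products of Laguerre polynomials in $x$ and Hermite polynomials in $\eta$, with positive leading coefficients. Then $e_{1,0}=\xi$, $e_{0,1}=\eta$ and $Ne_{l,j}=le_{l,j}$. The recurrence relations give

$$Ae_{l,j}=l\sqrt{j+1}\,(e_{l,j+1}+e_{l-1,j+1})-\sqrt j\,[l\,e_{l,j-1}+(l+1)e_{l+1,j-1}].$$

The components $l=0,1$ of $(s-L)f=q$ read

$$sf_{0,j}-Q\sqrt j\,f_{1,j-1}=q_{0,j}, \tag{S2}$$

$$(s+1)f_{1,j}+Q\sqrt{j+1}\,(f_{0,j+1}+f_{1,j+1})-Q\sqrt j\,(f_{1,j-1}+2f_{2,j-1})=q_{1,j}. \tag{S3}$$

Let $P_l$ project onto Laguerre index $l$, so that $\|f\|_1^2=\sum_l l\|P_lf\|^2$. For $f$ of zero mean, solving (S3) for $f_{0,j+1}$ gives

$$\|P_0f\|\le\Big(2+\frac{|s+1|}{Q}\Big)\|P_1f\|+2\|P_2f\|+\frac{\|P_1q\|}{Q}, \tag{S4}$$

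and therefore

$$\|f\|\le\Big(4+\frac{|s+1|}{Q}\Big)\|f\|_1+\frac{\|q\|}{Q}. \tag{S5}$$

For ${\rm Re}\,s\ge0$, Eq. (S1) gives $\|f\|_1^2\le\|f\|\|q\|$. On functions of zero mean, $G=(s-L)^{-1}$ thus extends analytically to the closed right half-plane, with

$$\|G\|\le(4+|s+1|/Q)^2+2/Q. \tag{S6}$$

Related resolvent estimates for thermostats appear in Ref. [16].

### Derivation of the response spectrum

Let $\Pi$ project onto the orthogonal complement of $1,e_{0,1},e_{1,0},e_{1,1},e_{0,2}$. The operator $L'=\Pi L\Pi$ differs from $L$ by a bounded finite-rank operator and obeys (S1) on the range of $\Pi$. It also obeys (S4) with $Q$ replaced by $\sqrt3Q$, because only $j\ge2$ occurs in (S3). Its resolvent therefore extends to ${\rm Re}\,s\ge0$ as well. Define

$$w=\Pi Ae_{1,1}=\sqrt2e_{1,2}-2e_{2,0},\qquad F(s)=(s-L')^{-1}w,\qquad \Sigma=Q^2\langle w,F\rangle.$$

For $f=G\xi$ we have $f_{1,0}=\hat c$ and $\Pi f=Qf_{1,1}F$. Eliminating $f_{0,1}$ and $f_{0,2}$ with (S2), the cases $j=0,1$ of (S3) become

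$$(s+1+Q^2/s)\,\hat c+Qf_{1,1}=1,\qquad Zf_{1,1}=Q\hat c. \tag{S7}$$

Together with Eq. (5), this proves Eq. (7).

### Absence of a peak for $Q^2\le1/3$

Put $\lambda=Q^2\le1/3$, $s=i\Omega$ with $\Omega>0$, and $Y=1+s+\lambda/Z$. Equation (7) gives

$$|\chi|^{-2}-1=(\Omega/\lambda)^2X,\qquad X=|Y|^2-2\lambda\,{\rm Im}\,Y/\Omega.$$

We must show that $X>0$.

Write $\Sigma=\Sigma_1+i\Sigma_2$ and $\mu=\|F(i\Omega)\|_1$. By (S1), $\Sigma_1=\lambda\mu^2$. By the Cauchy–Schwarz inequality, $|\langle w,F\rangle|\le2\mu$. Hence $\Sigma_2^2\le\Sigma_1(4\lambda-\Sigma_1)\le4\lambda^2$.

Since ${\rm Re}\,Z\ge1$, we have ${\rm Re}\,Y>1$ and so $|Y|^2>2|{\rm Im}\,Y|$. This settles the case $\Omega\ge\lambda$.

Now let $\Omega<\lambda$. We first improve the bound on $\Sigma_2$. At $s=0$, Eq. (S2) forces $P_1F(0)=0$. Then $\|F(0)\|_1^2\le2|F_{2,0}|\le\sqrt2\|F(0)\|_1$, which implies $\|(1-P_0)F(0)\|\le1$. The version of (S4) for $L'$, with $|1+i\Omega|\le\sqrt{10}/3$, yields

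$$Q\|F(0)\|\le\big[(2Q+\sqrt{2/3})^2+Q^2\big]^{1/2}\le2.06,$$

$$Q\|F(i\Omega)\|\le\big[(2Q+\sqrt{10/27})^2+3Q^2\big]^{1/2}\mu+\sqrt{2/3}\le2.03\mu+0.82.$$

The number $\Sigma(0)$ is real and $w$ is even in $\eta$. The resolvent identity and the reflection symmetry therefore give

$$|\Sigma_2|\le\Omega\,Q^2\|F(0)\|\,\|F(i\Omega)\|\le(4.2\mu+1.7)\,\Omega. \tag{S8}$$

Next write $Z=\alpha-i\beta$, with $\alpha=1+\lambda\mu^2$ and $\beta=2\lambda/\Omega-\Omega-\Sigma_2$. We have $\Omega\beta\ge2\lambda-3\lambda^2\ge\lambda$. Thus $\beta>0$ and $|Y|^2\ge1+2\lambda\alpha/|Z|^2+\Omega^2$. Also,

$$\frac{2\lambda\,{\rm Im}\,Y}{\Omega}=3\lambda+\frac{\lambda[\beta(\Omega+\Sigma_2)-\alpha^2]}{|Z|^2}.$$

Subtracting,

$$X\ge1-3\lambda+\frac{\lambda}{|Z|^2}\Big[\alpha^2+2\alpha+\frac{\Omega^2\beta^2}{\lambda}-\beta(\Omega+\Sigma_2)\Big].$$

Here $\alpha^2+2\alpha\ge\lambda(9+4\mu^2)$ and $\Omega^2\beta^2/\lambda\ge\lambda$. If $\Omega+\Sigma_2>0$, then $\beta<2\lambda/\Omega$. So in either case $\beta(\Omega+\Sigma_2)\le2\lambda(1+|\Sigma_2|/\Omega)$.

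By (S8), the bracket is at least $\lambda(4\mu^2-8.4\mu+4.6)$. This quadratic has negative discriminant, so $X>0$. Equation (8) follows.

### Uniform bound on the response

We may assume $Q^2>1/3$. Put $s=iQ\omega$ with $\omega>0$, so that $|\chi|=Q|\hat c|/\omega$. Constants $C$ are independent of $Q$ and $\omega$.

*High and low frequencies.—* In (S7), $|f_{1,1}|^2\le\|f\|_1^2={\rm Re}\,\hat c$. For $\omega\ge2$ this gives $Q\omega|\hat c|/2\le1+Q|\hat c|^{1/2}$, and hence

$$|\chi|\le4/\omega^2+4Q/\omega^3.$$

For $\omega\le2$, Eq. (S6) gives $\|G\|\le C$. From $L\eta=-Q\xi$ and $LV=Q\eta-\xi$ we find

$$\chi=1-s\langle\eta,G\eta\rangle,\qquad QG\eta=(sG-1)(V-\tfrac32)+G\xi. \tag{S9}$$

Thus $|\chi-1|\le C(\omega+Q\omega^2)$.

It remains to prove $|\hat c|\le C\omega/Q$ for large $Q$ and $Q^{-1/2}\le\omega\le Q^{1/3}$. We do this by constructing an approximation to $G\xi$ from the Toda motion.

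*Toda orbits.—* In the variables $z=(u,\eta)$, the steady state is $e^{-1-E}du\,d\eta/\sqrt{2\pi}$. The area element is $dE\,dt$. Following Rothe's approach to period functions [17], we take the Laplace transform of $T$ and use Binet's formula:

$$\int_0^\infty e^{-pE}T\,dE=\sqrt{\frac{2\pi}{p}}\,e^pp^{-p}\Gamma(p)=\frac{2\pi}{p}\exp\int_0^\infty e^{-pE}b(E)\,dE,$$

where $b(E)=\sum_{k\ge1}2/(E^2+4\pi^2k^2)$. It follows that $T'=2\pi\sum_{m\ge1}b^{*m}/m!$, a sum of convolution powers.

Let $\Lambda$ denote any factor of the form $Ce^{C\sqrt E}$, which may change from line to line. Since $0<b\le1/12$ and $b'$ is bounded, the series shows that $T'$, $1/T'$ and $|T''|$ are at most $\Lambda$. Monotonicity of $T$ and the transform at $p=1/(1+E)$ give $T\le C\sqrt{1+E}$.

On every orbit $\oint\xi\,dt=0$. The linearized flow is $\delta\dot u=\delta\eta$, $\delta\dot\eta=-x\,\delta u$. Within one period it therefore grows by at most $\exp\oint(1+x)\,dt=e^{2T}\le\Lambda$.

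Away from resonances, $(i\omega-A)\varphi=\xi$ is solved by

$$\varphi=\frac{I}{1-e^{-i\omega T}},\qquad I(z)=\int_0^T(e^{-i\omega t}-1)\,\xi(z_t)\,dt,$$

where $z_t$ is the orbit through $z$. The bounds above give $|I|+|\nabla I|\le\Lambda\min(1,\omega)$.

Continue $T$ linearly to $E<0$, taking $\Lambda$ constant there, and define $E_k$ by $\omega T(E_k)=2\pi k$. Call the set $|\omega T-2\pi k|\le\pi$ cell $k$.

In cell $0$ we have $|1-e^{-i\omega T}|\ge4\omega$, so $|\varphi|+|\nabla\varphi|\le\Lambda$. In the cells $k\ge1$ we have $1/\omega\le T/\pi\le\Lambda$. With $d=\min(1,|E-E_k|)$,

$$|\varphi|\le\frac{\Lambda}{\omega d},\qquad|\nabla\varphi|\le\frac{\Lambda}{\omega d^2}. \tag{S10}$$

A unit energy interval contains at most $\omega\Lambda$ resonances. For each fixed $c>0$, therefore,

$$\sum_{E_k\ge-1}\Lambda(E_k)\,e^{-cE_k}\le C\omega. \tag{S11}$$

*Trial function.—* Set $E_*=2\ln Q$, so that $\Lambda=Q^{o(1)}$ for $E\le E_*+3$. For the resonances with $-1\le E_k\le E_*+2$, choose

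$$\delta_k=[Q(1+\omega)^2]^{-1/3}e^{E_k/20},\qquad \Delta_k=\frac{1}{(1+\omega)\Lambda_0(E_k)}.$$

Here $\Lambda_0\ge2$ is a fixed factor of type $\Lambda$ that bounds $T'$ on $[E_k-1,E_k+1]$. The interval $|E-E_k|\le\Delta_k$ then lies in cell $k$. Since $(1+\omega)\delta_k\le CQ^{-11/90}$, we have $2\delta_k\le\Delta_k$ for large $Q$.

Let $\zeta$ be smooth, odd and supported in $[-2,2]$, with $\zeta(t)=t$ on $[-1,1]$. Let $\theta(E)$ be a smooth step from $1$ to $0$ on $[E_*,E_*+1]$. Define

$$W(E)=\sum_k\delta_k\,\zeta\Big(\frac{E-E_k}{\delta_k}\Big),\qquad h=(1-W')\theta,\qquad f=\frac{h\varphi}{Q}.$$

The factor $h$ vanishes within $\delta_k$ of each resonance, so $f$ is smooth and compactly supported. It satisfies $(s-L)f=h\xi+Nf$, which also shows that it has zero mean. With $v=G^*\xi$,

$$\hat c=\langle\xi,f\rangle+\langle v,(1-h)\xi\rangle-\langle v,Nf\rangle. \tag{S12}$$

Equations (S1) and (S5) give

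$$\|v\|_1^2\le|\hat c|,\qquad \|v\|\le C(1+\omega)\|v\|_1+1/Q.$$

We now bound the three terms of (S12).

*Diffusion term.—* Since $\rho\le1$, we have $\|f\|_1^2\le\int|\partial_uf|^2du\,d\eta$. By (S10), the region $\delta_k\le d<1$ of cell $k$ contributes to $\|h\varphi\|_1^2$ at most

$$\frac{\Lambda}{\omega^2\delta_k^3}\le Q\Lambda e^{-3E_k/20}.$$

The rest of the support contributes $Q^{o(1)}$. By (S11), $\|f\|_1^2\le C\omega/Q$. Hence

$$|\langle v,Nf\rangle|\le\|v\|_1\|f\|_1\le C(\omega|\hat c|/Q)^{1/2}.$$

*Resonant shells.—* Because $x\partial_xE=\xi$, the omitted source is a derivative up to a small tail:

$$(1-h)\xi=x\partial_xW+(1-\theta)(1-W')\xi.$$

The tail has squared norm at most $Q^{-2+o(1)}$. Integration by parts gives

$$|\langle v,x\partial_xW\rangle|\le\|v\|_1\|\sqrt x\,W\|+\|v\|\,\|\xi W\|.$$

By (S11),

$$\|\sqrt xW\|^2+\|\xi W\|^2\le\sum_k\Lambda e^{-E_k}\delta_k^3\le\frac{C\omega}{Q(1+\omega)^2}.$$

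In our frequency range, the squared norm of the tail obeys the same bound. Therefore

$$|\langle v,(1-h)\xi\rangle|\le C(\omega|\hat c|/Q)^{1/2}+C\omega/Q.$$

*Principal value.—* With $J(E)=\oint\xi I\,dt$, the first term of (S12) is

$$\langle\xi,f\rangle=\frac{1}{e\sqrt{2\pi}\,Q}\int_0^\infty\frac{e^{-E}hJ}{1-e^{-i\omega T}}\,dE.$$

In cell $0$, let $\xi_m$ be the Fourier coefficients of $\xi$ along the orbit, and put $\nu=2\pi/T\ge2\omega$. Then

$$\frac{J}{1-e^{-i\omega T}}=T\sum_{m\ge1}\frac{2i\omega|\xi_m|^2}{m^2\nu^2-\omega^2},$$

so the integrand is at most $\omega\Lambda e^{-E}$.

In the other cells, outside the intervals $|E-E_k|\le\Delta_k$, the denominator has modulus at least $1/\Lambda$. Since $1\le\omega\Lambda$ there, the same bound holds.

To treat these intervals, start each orbit at $z=(0,\sqrt{2E})$. Both $\xi$ and $I$ are $O(\Lambda\sqrt E)$, which compensates $|dz/dE|=(2E)^{-1/2}$. Thus $J(0)=0$ and $|J'|\le\Lambda$, and $J$ remains Lipschitz when extended by zero to $E<0$. The function $(E-E_k)/(1-e^{-i\omega T})$ and its derivative are also bounded by $\Lambda$, by the bounds on $T'$ and $T''$.

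On the $k$th interval the integrand is therefore $(1-W')U(E)/(E-E_k)$, where $U$ has Lipschitz constant $\Lambda e^{-E_k}$. The factor $1-W'$ is even about $E_k$, so $U(E_k)$ drops out of the integral. The interval contributes at most $\Lambda e^{-E_k}$. Summing with (S11) gives $|\langle\xi,f\rangle|\le C\omega/Q$.

Inserting the three bounds into (S12), we obtain

$$|\hat c|\le C\omega/Q+C(\omega|\hat c|/Q)^{1/2}.$$

Hence $|\hat c|\le C\omega/Q$, which completes the proof of Eq. (9).

### Limiting line shape

Fix $p$ with ${\rm Re}\,p>0$ and a cutoff energy $E_*$ independent of $Q$. The function $f=\theta\,(p-A)^{-1}\eta$ is smooth and compactly supported, and $(Qp-L)f=Q\theta\eta+Nf$. Using $\|G(Qp)\|\le1/(Q\,{\rm Re}\,p)$,

$$\|QG(Qp)\eta-f\|\le\frac{\|(1-\theta)\eta\|+\|Nf\|/Q}{{\rm Re}\,p}.$$

Letting $Q\to\infty$ and then $E_*\to\infty$ shows that $Q\langle\eta,G(Qp)\eta\rangle\to\langle\eta,(p-A)^{-1}\eta\rangle$.

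These are Stieltjes transforms of probability measures, namely the spectra of $\eta$ in the frequency $\omega$. The spectra therefore converge weakly. In terms of the orbit Fourier coefficients $\eta_k$, the limiting density is

$$\sum_{k\ne0}\int_0^\infty\frac{e^{-1-E}\,T}{\sqrt{2\pi}}\,|\eta_k|^2\,\delta\Big(\omega-\frac{2\pi k}{T}\Big)\,dE.$$

By (S9), $\chi''(Q\omega)$ equals $\pi\omega$ times the spectral density of $\eta$. Performing the energy integral yields Eq. (10).
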